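\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\an}[1]{\lVert #1\rVert_{(\alpha)}}

\title{Monotonicity properties of stabilizer R\'enyi entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every prime local dimension, the orders $\alpha$ for which the stabilizer R\'enyi entropy $M_\alpha$ is a magic monotone. Settling the remaining cases of a question of Haug and Piroli, we show that this happens exactly for $\alpha=2,3,4,\ldots$. In particular, the monotonicity theorem of Leone and Bittel extends to no non-integer order $\alpha>2$: one measurement followed by a conditional swap can raise $M_\alpha$, with certainty, by an amount proportional to the number of qudits. The counterexamples are built from the failure of the Hardy--Littlewood majorant property. For integer orders we prove a strong monotonicity inequality with the best possible exponent. Finally, we decide which averages of these entropies are monotones, and for which orders the stabilizer purity defines a norm.
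\end{abstract}

\maketitle

\section{Introduction}

In the resource theory of magic~\cite{VMGE}, a measure of non-stabilizerness is required not to increase under stabilizer protocols. Leone, Oliviero, and Hamma~\cite{LOH} introduced a widely used family of computable candidates, the stabilizer R\'enyi entropies. For a pure state $\psi$ of $n$ qudits of prime dimension $p$, these are
\[
  M_\alpha(\psi)=\frac{\log P_\alpha(\psi)}{1-\alpha},
  \qquad
  P_\alpha(\psi)=\frac1{p^n}\sum_{a}|\langle\psi,W_a\psi\rangle|^{2\alpha},
\]
where $W_a$ runs over the Weyl operators and $\alpha\geq0$ is real. The number $P_\alpha(\psi)$ is the stabilizer purity.

Haug and Piroli~\cite{HP} showed that $M_\alpha$ is not a monotone on qubits for $0\leq\alpha<2$, and left the range $\alpha\geq2$ open. Leone and Bittel~\cite[Theorem~1]{LB} proved monotonicity for every \emph{integer} $\alpha\geq2$. Turkeshi, Tirrito, and Sierant~\cite{TTS} extended their theorem to all primes. It is now often quoted for $\alpha\geq2$ with no integrality condition, see for instance~\cite{SSBKK,SAWQML}. We sharpen the theorem at the integers. Our main result, Theorem~\ref{thm:failure}, is that it is false at every other order.

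\begin{theorem}\label{thm:integer}
Let $p$ be prime and let $\alpha\geq2$ be an integer. If a stabilizer protocol takes a pure state $\psi$ to the pure states $\phi_i$ with probabilities $q_i$, then
\begin{equation}\label{eq:strong}
  P_\alpha(\psi)^{\gamma}\leq\sum_iq_iP_\alpha(\phi_i)^{\gamma}
\end{equation}
for every $\gamma\geq1/(2\alpha)$. For $0<\gamma<1/(2\alpha)$, this inequality fails for some state and some protocol.
\end{theorem}

The case $p=2$, $\gamma=1$ is~\cite[Theorem~2]{LB}.

\begin{theorem}\label{thm:failure}
Let $p$ be prime and let $\alpha>1$ not be an integer. There is $\delta>0$ such that, for all sufficiently large $n$, there are pure states $\Psi$ of $n+1$ qudits and $\Phi$ of $n$ qudits with
\[
  M_\alpha(\Phi)\geq M_\alpha(\Psi)+\delta n,
\]
although $\Psi$ is converted into $\Phi$ with certainty by measuring one qudit and conditionally permuting the others.
\end{theorem}

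Proposition~\ref{prop:small} gives counterexamples for $0\leq\alpha\leq1$ and every prime. The classification is then complete: \emph{$M_\alpha$ is a monotone if and only if $\alpha\in\{2,3,4,\ldots\}$}. Since the counterexamples are pure states, no extension of $M_\alpha$ to mixed states is a monotone at the other orders. We also show that the failure cannot be repaired by averaging over several orders.

Our method comes from \"Unal's work~\cite{U} on the quantum uniformity measures of Bu, Gu, and Jaffe~\cite{BGJ}. He obtains the triangle inequality at order four from a Cauchy--Schwarz inequality for a nonlinear pairing. That inequality is proved by lifting to a tensor power, where the average over the Weyl operators is an orthogonal projection. He disproves the triangle inequality at higher orders by restricting to a copy of the scalar functions on $\F_p^n$, where a classical obstruction applies. We use both steps for the pairing that underlies $P_\alpha$. The lift exists when $\alpha$ is an integer. For any $\alpha>2$, a suitable copy of the scalar functions turns the Cauchy--Schwarz inequality into the majorant property of Hardy and Littlewood~\cite{HL} in $L^{2\alpha}$, which holds only when $2\alpha$ is even. A swap protocol then turns any violation of the Cauchy--Schwarz inequality into a violation of monotonicity.

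Section~2 fixes the notation, and Section~3 proves Theorem~\ref{thm:integer}. Section~4 recalls the majorant problem and gives the scalar examples that we need. In Section~5 we disprove the Cauchy--Schwarz inequality at non-integer orders. In Section~6 we deduce Theorem~\ref{thm:failure} and treat the orders $\alpha\leq1$. Averages of entropies and norm properties are the subject of Section~7.

\section{Preliminaries}

Fix a prime $p$, and put $\omega=e^{2\pi i/p}$ and $\cH=\C^p$. We identify $\cH^{\otimes n}$ with the space of functions on $\F_p^n$ and write $(e_x)$ for its standard basis. Inner products are conjugate-linear in the first variable, and $\|\cdot\|$ is the Hilbert space norm. A \emph{state} is a unit vector. The symbol $\E$ denotes a uniform average, and we use the convention $0^0=0$.

\subsection{The Weyl pairing and stabilizer entropies}
For $a=(u,v)$ in $A_n:=\F_p^n\times\F_p^n$, the Weyl operator $W_a$ is given by
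\[
  (W_a\psi)(x)=\omega^{u\cdot x}\psi(x-v).
\]
Up to scalars of modulus one, $W_aW_b$ equals $W_{a+b}$ and $W_a^*$ equals $W_{-a}$. A unitary is \emph{Clifford} if conjugation by it permutes the Weyl operators up to such scalars. Permutations of the qudits are Clifford.

For $\alpha\geq0$ and $\phi,\chi\in\cH^{\otimes n}$, define the \emph{Weyl pairing}
\[
  K_\alpha(\phi,\chi):=\frac1{p^n}\sum_{a\in A_n}|\langle\phi,W_a\chi\rangle|^{2\alpha},
\]
and set $P_\alpha(\phi):=K_\alpha(\phi,\phi)$. The pairing is symmetric, it is unchanged when one Clifford unitary is applied to both arguments, and
\begin{equation}\label{eq:mult}
  K_\alpha(\phi\otimes\phi',\chi\otimes\chi')=K_\alpha(\phi,\chi)K_\alpha(\phi',\chi').
\end{equation}
Also $P_\alpha(e_x)=1$. Parseval's identity gives $K_1(\phi,\chi)=\|\phi\|^2\|\chi\|^2$, and hence
\begin{equation}\label{eq:purity-bound}
  P_\alpha(\phi)\leq\|\phi\|^{4\alpha}\qquad(\alpha\geq1).
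\end{equation}
For $\alpha>0$ we write $\an{\phi}:=P_\alpha(\phi)^{1/(4\alpha)}$. This quantity is absolutely homogeneous.

If $\phi$ and $\chi$ are states, then
\[
  \Xi_{\phi,\chi}(a):=p^{-n}|\langle\phi,W_a\chi\rangle|^2
\]
is a probability distribution on $A_n$. The entropy $M_\alpha(\psi)$ is the R\'enyi entropy of order $\alpha$ of $\Xi_{\psi,\psi}$, minus $n\log p$. At $\alpha=1$ this is the definition, with the Shannon entropy $H$. Thus $0\leq M_\alpha(\psi)\leq n\log p$, and $M_\alpha(\psi)$ is non-increasing in $\alpha$.

We will often split off one qudit. For $\psi=\sum_{j\in\F_p}e_j\otimes\psi_j$ with $\psi_j\in\cH^{\otimes n}$, put
\begin{equation}\label{eq:block}
  B_{u,v}(a):=\langle\psi,(W_{(u,v)}\otimes W_a)\psi\rangle
  =\sum_{j\in\F_p}\omega^{uj}\langle\psi_j,W_a\psi_{j-v}\rangle.
\end{equation}
Then
\begin{equation}\label{eq:block-purity}
  P_\alpha(\psi)=\sum_{v\in\F_p}\E_{u\in\F_p}\,\frac1{p^n}\sum_{a\in A_n}|B_{u,v}(a)|^{2\alpha}.
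\end{equation}

\subsection{Stabilizer protocols}
As in~\cite{VMGE,LB}, a \emph{stabilizer protocol} is a finite sequence of steps. A step applies a Clifford unitary, appends a qudit in the state $e_0$, measures a qudit in the standard basis, or discards a qudit. Each step may depend on earlier outcomes and on classical randomness.

We write $\psi\to\phi$ if some protocol takes the state $\psi$ to the state $\phi$ with probability one. A function $M$ of pure states is a \emph{monotone} if $\psi\to\phi$ implies $M(\phi)\leq M(\psi)$. This is the monotonicity condition of~\cite[Definition~2]{LB}.

Measuring a qudit just before it is discarded, and ignoring the result, does not change the action of a protocol. If these extra results are recorded, then a pure input stays pure along every branch. A pure state is not a nontrivial mixture, so an outcome that was already pure is split into copies of itself.

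\begin{observation}\label{obs:refine}
For statements about pure inputs and pure outcomes, we may assume that every qudit is measured immediately before it is discarded.
\end{observation}

\section{Integer orders give strong monotones}

This section proves Theorem~\ref{thm:integer}. It rests on a Cauchy--Schwarz inequality for the Weyl pairing and on H\"older's inequality.

\subsection{The Cauchy--Schwarz inequality}
The following proof is that of~\cite[Lemma~1]{U}, applied to vectors.

\begin{lemma}\label{lem:cs}
If $\alpha\geq1$ is an integer, then all $\phi,\chi\in\cH^{\otimes n}$ satisfy
\begin{equation}\label{eq:cs}
  K_\alpha(\phi,\chi)^2\leq P_\alpha(\phi)P_\alpha(\chi).
\end{equation}
Equivalently, $K_\alpha(\phi,\chi)^{1/(2\alpha)}\leq\an{\phi}\an{\chi}$.
\end{lemma}

\begin{proof}
Define the lifts
\[
  \phi^\sharp=\phi^{\otimes\alpha}\otimes\overline\phi^{\,\otimes\alpha},
  \qquad
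  W_a^\sharp=W_a^{\otimes\alpha}\otimes\overline{W_a}^{\,\otimes\alpha},
\]
where the bar denotes entrywise conjugation. Then
\[
  \langle\phi^\sharp,W_a^\sharp\chi^\sharp\rangle=|\langle\phi,W_a\chi\rangle|^{2\alpha}.
\]
Scalars of modulus one cancel in the lift, so $a\mapsto W_a^\sharp$ is a unitary representation of $A_n$. Its average $\Pi=\E_aW_a^\sharp$ is therefore an orthogonal projection, and
\[
  K_\alpha(\phi,\chi)=p^n\langle\phi^\sharp,\Pi\chi^\sharp\rangle
  =p^n\langle\Pi\phi^\sharp,\Pi\chi^\sharp\rangle.
\]
Now apply the Cauchy--Schwarz inequality to $\Pi\phi^\sharp$ and $\Pi\chi^\sharp$.
\end{proof}

As in~\cite{LB,TTS}, we next expand the purity along a measured qudit. The sharp exponent comes from recognizing the resulting sum as the purity of a single qudit.

\begin{lemma}\label{lem:measure}
If $\alpha\geq1$ is an integer and $\psi=\sum_{j\in\F_p}e_j\otimes\psi_j$, then
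\[
  \an{\psi}^2\leq\sum_{j\in\F_p}\an{\psi_j}^2.
\]
\end{lemma}

\begin{proof}
Define $b\in\cH$ by $b(j)=\an{\psi_j}$. Let $J$ be the set of tuples $(j_1,\ldots,j_{2\alpha})\in\F_p^{2\alpha}$ with
\[
  j_1+\cdots+j_\alpha=j_{\alpha+1}+\cdots+j_{2\alpha}.
\]
Expand $|B_{u,v}(a)|^{2\alpha}$ in~\eqref{eq:block-purity}. The average over $u$ retains exactly the tuples in $J$. By H\"older's inequality in $a$, and then by Lemma~\ref{lem:cs},
\begin{align*}
  P_\alpha(\psi)
  &\leq\sum_{v}\sum_{J}\frac1{p^n}\sum_{a}\prod_{i=1}^{2\alpha}|\langle\psi_{j_i},W_a\psi_{j_i-v}\rangle|\\
  &\leq\sum_{v}\sum_{J}\prod_{i=1}^{2\alpha}K_\alpha(\psi_{j_i},\psi_{j_i-v})^{1/(2\alpha)}\\
  &\leq\sum_{v}\sum_{J}\prod_{i=1}^{2\alpha}b(j_i)\,b(j_i-v).
\end{align*}
The same expansion for the nonnegative vector $b$ shows that the last sum equals $P_\alpha(b)$. By~\eqref{eq:purity-bound} it is at most $\|b\|^{4\alpha}$. Take $2\alpha$-th roots.
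\end{proof}

\subsection{Proof of Theorem~\ref{thm:integer}}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Put $R(\psi)=\an{\psi}^2=P_\alpha(\psi)^{1/(2\alpha)}$. Clifford unitaries preserve $R$. By~\eqref{eq:mult}, so does appending or removing a qudit in a basis state.

Suppose that a measurement has outcome $j$ with probability $r_j$ and leaves the other qudits in the state $\xi_j$. Apply Lemma~\ref{lem:measure} with $\psi_j=\sqrt{r_j}\,\xi_j$ to get
\[
  R(\psi)\leq\sum_jr_jR(\xi_j).
\]
By Observation~\ref{obs:refine}, the expected value of $R$ therefore does not decrease at any step of the protocol. This proves~\eqref{eq:strong} for $\gamma=1/(2\alpha)$. Jensen's inequality gives it for larger $\gamma$.

For sharpness we use states of the form that appears in~\cite{LB}. Let $\xi=\frac35e_0+\frac45e_1$. Since $0<|\langle\xi,W_{(1,0)}\xi\rangle|<1$, we have $P_\alpha(\xi)<P_1(\xi)=1$. Put
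\[
  \psi=\tfrac1{\sqrt2}\bigl(e_0\otimes e_0^{\otimes n}+e_1\otimes\xi^{\otimes n}\bigr).
\]
Keeping only the diagonal Weyl operators and using Jensen's inequality,
\[
  P_\alpha(\psi)\geq\E_{u\in\F_p^{n+1}}\Bigl|\sum_x|\psi(x)|^2\omega^{u\cdot x}\Bigr|^{2\alpha}
  \geq|\psi(0)|^{4\alpha}=2^{-2\alpha}.
\]
Now measure the first qudit. If $0<\gamma<1/(2\alpha)$, the left side of~\eqref{eq:strong} is at least $2^{-2\alpha\gamma}>\frac12$. The right side is $\frac12+\frac12P_\alpha(\xi)^{n\gamma}$, which tends to $\frac12$.
\end{proof}

When all the $\phi_i$ coincide, \eqref{eq:strong} says that $M_\alpha$ is a monotone. The theorem also limits probabilistic conversions.

\begin{corollary}
Let $\alpha\geq2$ be an integer. If a stabilizer protocol applied to $\psi$ has an outcome $\phi$ of probability $q$, where $P_\alpha(\phi)<1$, then
\[
  q\leq\frac{1-P_\alpha(\psi)^{1/(2\alpha)}}{1-P_\alpha(\phi)^{1/(2\alpha)}}.
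\]
\end{corollary}

\begin{proof}
Refine the protocol so that all outcomes are pure. Since $R\leq1$ on states, Theorem~\ref{thm:integer} gives $R(\psi)\leq qR(\phi)+1-q$.
\end{proof}

The function $(1-t^{1/(2\alpha)})/(1-t)$ is strictly decreasing on $(0,1)$. Hence this improves the bound $(1-P_\alpha(\psi))/(1-P_\alpha(\phi))$ of~\cite{LB} whenever that bound lies strictly between $0$ and $1$.

\section{The majorant property}

The counterexamples for $\alpha>2$ start from a classical problem about scalar functions.

\subsection{Basic notions}
For $g:\F_p^d\to\C$, write
\[
  \widehat g(u)=\sum_xg(x)\omega^{u\cdot x}.
\]
The \emph{majorant property} at the exponent $2\alpha$ is the assertion that
\begin{equation}\label{eq:majorant}
  \E_u|\widehat g(u)|^{2\alpha}\leq\E_u\bigl|\widehat{|g|}(u)\bigr|^{2\alpha}
\end{equation}
for all $d$ and $g$. For integer $\alpha\geq1$ it follows by expanding the power. On the circle, Hardy and Littlewood~\cite{HL} observed that it fails at the exponent $3$, and Boas~\cite{Boas} treated all exponents that are not even integers. Bachelis~\cite{Bach} amplified the failure by taking products, and Fournier~\cite{Four} extended it to all infinite compact abelian groups. The next lemma is thus known. We include a short proof, which for odd $p$ is the usual perturbation argument.

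\subsection{The functions $g_t$}
Let $k\geq3$ and $d=k-1$. Let $b_1,\ldots,b_d$ be the standard basis of $\F_p^d$, and put $b_k=-(b_1+\cdots+b_d)$. The points $0,b_1,\ldots,b_k$ are distinct. For $c\geq0$ and $t\in\F_p$, define
\[
  g_t=c\,\one_{\{0\}}+\one_{\{b_1,\ldots,b_d\}}+\omega^t\,\one_{\{b_k\}}.
\]
Then $|g_t|=g_0$. Set $z_j=u\cdot b_j$ for $j\leq d$ and $z_k=u\cdot b_k+t$. As $u$ varies, $z$ runs once over the solutions of $z_1+\cdots+z_k=t$. Therefore
\begin{equation}\label{eq:I}
  I(t):=\E_u|\widehat{g_t}(u)|^{2\alpha}
  =\E_{z_1+\cdots+z_k=t}\Bigl|c+\sum_{j=1}^k\omega^{z_j}\Bigr|^{2\alpha}.
\end{equation}

\begin{lemma}\label{lem:majorant}
If $\alpha>1$ is not an integer, then $I(1)>I(0)$ for suitable $k$ and $c$. In particular, \eqref{eq:majorant} fails for $g=g_1$.
\end{lemma}

\begin{proof}
First let $p$ be odd. Take $k=\lfloor\alpha\rfloor+2$, so that $\binom\alpha k<0$. Write $\sigma=\sum_j\omega^{z_j}$. For $c>k$, the binomial series gives the absolutely convergent expansion
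\[
  c^{-2\alpha}I(t)=\sum_{r,s\geq0}\binom\alpha r\binom\alpha s c^{-r-s}\,
  \E_{z_1+\cdots+z_k=t}\,\sigma^r\overline\sigma^{\,s}.
\]
Each term of $\sigma^r\overline\sigma^{\,s}$ has the form $\omega^{\nu\cdot z}$ with $\nu\in\mathbb Z^k$ and $\sum_j|\nu_j|\leq r+s$. Its average is $\omega^{lt}$ if all the $\nu_j$ are congruent to the same $l$ modulo $p$, and is zero otherwise. The average can depend on $t$ only when $l\neq0$, and this requires $r+s\geq k$.

If $l\neq0$ and $r+s=k$, then every $\nu_j$ is $\pm1$. The signs agree because $p$ is odd. So $(r,s)$ is $(k,0)$ or $(0,k)$, and there are $k!$ such terms in each case. It follows that, as $c\to\infty$,
\[
  c^{-2\alpha}\bigl(I(1)-I(0)\bigr)
  =k!\binom\alpha k(\omega+\overline\omega-2)\,c^{-k}+O(c^{-k-1}).
\]
The leading coefficient is a product of two negative numbers and $k!$, so $I(1)>I(0)$ for large $c$.

Now let $p=2$. Take an even integer $k>2\alpha+1$. Put $h(c)=|c|^{2\alpha}$ for real $c$, and let $Df(c)=\frac12(f(c+1)-f(c-1))$. By~\eqref{eq:I},
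\[
  I(0)-I(1)=2D^kh(c).
\]
The function $D^kh$ is continuous and even, so it suffices to show that it takes a negative value. By the mean value theorem, $D^{k-1}h(c)=O(|c|^{2\alpha-k+1})$, which tends to zero as $|c|\to\infty$. Hence
\[
  \int_{-T}^TD^kh
  =\frac12\int_{T-1}^{T+1}D^{k-1}h-\frac12\int_{-T-1}^{-T+1}D^{k-1}h
  \longrightarrow0
\]
as $T\to\infty$. If $D^kh$ were nonnegative, it would vanish identically. But near $c=k$ it is the sum of $2^{-k}|c-k|^{2\alpha}$ and a smooth function. This is not smooth, because $2\alpha$ is not an even integer.
\end{proof}

For example, let $p=2$, $\alpha=5/2$, $k=8$, and $c=0$. Then
\[
  I(0)=\frac{2\cdot8^5+56\cdot4^5}{128}=960,
  \qquad
  I(1)=\frac{16\cdot6^5+112\cdot2^5}{128}=1000.
\]

\section{Failure of the Cauchy--Schwarz inequality}

We now show that Lemma~\ref{lem:cs} characterizes the integers.

\begin{proposition}\label{prop:cs-fails}
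If $\alpha>0$ is not an integer, then there are $n\geq1$ and states $\phi,\chi\in\cH^{\otimes n}$ with
\[
  K_\alpha(\phi,\chi)^2>P_\alpha(\phi)P_\alpha(\chi).
\]
\end{proposition}

The proof is given at the end of the section, after separate constructions above and below $\alpha=2$.

\subsection{Orders above two}
The average in~\eqref{eq:majorant} is the part of a Weyl pairing that comes from the diagonal Weyl operators. To suppress the other terms, we attach to each basis vector a label that is nearly invisible to all nontrivial Weyl operators. Vectors with random signs are a standard source of this behavior, compare~\cite{GLGEYQ}.

We use McDiarmid's inequality~\cite{McD}. It states that if $Y$ is a real function of $s$ independent random variables, and changing one variable changes $Y$ by at most $\lambda$, then the probability that $Y$ differs from its mean by at least $t$ is at most $2\exp(-2t^2/(s\lambda^2))$.

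\begin{lemma}\label{lem:labels}
Let $q=p^\ell>2p^d$ and $\varepsilon_\ell=12\sqrt{(\log q)/q}$. There are states $\eta_x\in\cH^{\otimes\ell}$, indexed by $x\in\F_p^d$, such that
\[
  \bigl|\langle\eta_x,W_b\eta_y\rangle-\one_{x=y,\,b=0}\bigr|\leq\varepsilon_\ell
\]
for all $x,y\in\F_p^d$ and $b\in A_\ell$.
\end{lemma}

\begin{proof}
Let $\eta_x(z)=q^{-1/2}s_x(z)$, where the $s_x(z)$ are independent uniform signs. For $b=(u,v)$,
\[
  \langle\eta_x,W_b\eta_y\rangle=\frac1q\sum_{z\in\F_p^\ell}\omega^{u\cdot z}s_x(z)s_y(z-v).
\]
This has mean $\one_{x=y,\,b=0}$. It depends on at most $2q$ signs, and changing one of them changes it by at most $4/q$. Its real part therefore deviates from the mean by $8\sqrt{(\log q)/q}$ or more with probability at most $2q^{-4}$, and the same holds for its imaginary part. There are $p^{2d}q^2$ triples $(x,y,b)$. The total probability of a deviation is at most $4p^{2d}q^{-2}<1$, and $8\sqrt2<12$.
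\end{proof}

With these labels, define a linear isometry $\iota_\ell:\cH^{\otimes d}\to\cH^{\otimes(d+\ell)}$ by
\[
  \iota_\ell f=\sum_{x\in\F_p^d}f(x)\,e_x\otimes\eta_x.
\]

\begin{lemma}\label{lem:limit}
Let $\alpha>2$, and let $f_1,f_2\in\cH^{\otimes d}$ be states. Then
\[
  \lim_{\ell\to\infty}p^\ell K_\alpha(\iota_\ell f_1,\iota_\ell f_2)
  =\E_{u\in\F_p^d}\Bigl|\widehat{\overline{f_1}f_2}(u)\Bigr|^{2\alpha}.
\]
\end{lemma}

\begin{proof}
For $(u,v)\in A_d$ and $b\in A_\ell$, we have
\[
  \langle\iota_\ell f_1,(W_{(u,v)}\otimes W_b)\iota_\ell f_2\rangle
  =\sum_x\overline{f_1(x)}f_2(x-v)\,\omega^{u\cdot x}\langle\eta_x,W_b\eta_{x-v}\rangle.
\]
Since $\sum_x|f_1(x)f_2(x-v)|\leq1$, Lemma~\ref{lem:labels} shows that this is within $\varepsilon_\ell$ of
\[
  \one_{v=0,\,b=0}\;\widehat{\overline{f_1}f_2}(u).
\]
The quantity $p^\ell K_\alpha(\iota_\ell f_1,\iota_\ell f_2)$ is $p^{-d}$ times the sum of the $2\alpha$-th powers of the moduli of these inner products. The terms with $v=0$ and $b=0$ converge to the stated limit. With $q=p^\ell$, all other terms together contribute at most
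\[
  p^dq^2\varepsilon_\ell^{2\alpha}=12^{2\alpha}p^d\,q^{2-\alpha}(\log q)^\alpha.
\]
This tends to zero because $\alpha>2$.
\end{proof}

\subsection{Orders below two}
In this range one qudit is enough. Parts (i) and (iii) of the next lemma will also be used for the orders $\alpha\leq1$.

\begin{lemma}\label{lem:pair}
There are states $\phi,\chi\in\cH$ with the following properties.
\begin{enumerate}
\item[(i)] For every $a\in A_1$ we have $\langle\chi,W_a\chi\rangle=\pm\langle\phi,W_a\phi\rangle$, and both signs occur among the nonzero values. In particular, $P_\alpha(\chi)=P_\alpha(\phi)$ for all $\alpha$.
\item[(ii)] $K_\alpha(\phi,\chi)>P_\alpha(\phi)$ for $1<\alpha<2$, and $K_\alpha(\phi,\chi)<P_\alpha(\phi)$ for $0\leq\alpha<1$.
\item[(iii)] $H(\Xi_{\phi,\chi})<H(\Xi_{\phi,\phi})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $h$ on $[0,1]$, put
\[
  \cL(h)=\sum_{a\in A_1}\Bigl(h\bigl(|\langle\phi,W_a\chi\rangle|^2\bigr)-h\bigl(|\langle\phi,W_a\phi\rangle|^2\bigr)\Bigr).
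\]

If $p=2$, let $\phi,\chi$ be the two eigenstates of $X+Y+Z$, the sum of the Pauli matrices. They form an orthonormal basis, and $W_a$ is traceless for $a\neq0$. So (i) holds, with the plus sign at $a=0$ and the minus sign elsewhere. The values of $|\langle\phi,W_a\phi\rangle|^2$ are $1,\frac13,\frac13,\frac13$. Those of $|\langle\phi,W_a\chi\rangle|^2$ are therefore $0,\frac23,\frac23,\frac23$, and
\[
  \cL(h)=h(0)-3h(\tfrac13)+3h(\tfrac23)-h(1).
\]
This vanishes on polynomials of degree less than $3$.

If $p$ is odd, let $\phi=(e_0+e_1)/\sqrt2$ and $\chi=(e_0-e_1)/\sqrt2$, and write $a=(u,v)$. For $v=0$,
\[
  \langle\phi,W_a\phi\rangle=\langle\chi,W_a\chi\rangle=\frac{1+\omega^u}2,
  \qquad
  \langle\phi,W_a\chi\rangle=\frac{1-\omega^u}2.
\]
For $v=\pm1$, all three inner products have modulus $\frac12$, and the first two are negatives of each other. For other $v$ they vanish. Thus (i) holds, and since $p$ is odd,
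\[
  \cL(h)=\sum_{u=0}^{p-1}\Bigl(h\bigl(\sin^2\tfrac{\pi u}p\bigr)-h\bigl(\cos^2\tfrac{\pi u}p\bigr)\Bigr)
  =\sum_{j=0}^{2p-1}(-1)^jh\bigl(\sin^2\tfrac{\pi j}{2p}\bigr).
\]
If $h$ is a polynomial of degree less than $p$, then $h(\sin^2\frac{\pi j}{2p})$ is a combination of the functions $j\mapsto e^{i\pi rj/p}$ with $|r|<p$. Each of these is orthogonal to $(-1)^j$, so $\cL(h)=0$.

In both cases there is an odd $r\geq3$ with the following property. The functional $\cL$ is a combination of evaluations at $r+1$ points $0=x_0<\cdots<x_r=1$, with coefficient $1$ at $x_0$ and $-1$ at $x_r$, and it annihilates the polynomials of degree less than $r$. Hence $\cL$ is a negative multiple of the divided difference at these points. Suppose that $h$ is continuous on $[0,1]$ and smooth on $(0,1)$. By the mean value theorem for divided differences, $\cL(h)$ has the sign of $-h^{(r)}(\tau)$ for some $\tau\in(0,1)$.

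As $r$ is odd, the $r$-th derivative of $t^\alpha$ is positive for $0<\alpha<1$ and negative for $1<\alpha<2$. The $r$-th derivative of $t\log t$ is negative. For $\alpha=0$, we have $\cL(\one_{t>0})=\cL(1)-1=-1$. Parts (ii) and (iii) now follow from
\[
  K_\alpha(\phi,\chi)-P_\alpha(\phi)=\frac{\cL(t^\alpha)}p,
  \qquad
  H(\Xi_{\phi,\phi})-H(\Xi_{\phi,\chi})=\frac{\cL(t\log t)}p.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cs-fails}]
For $0<\alpha<1$, take $\phi=e_0$ and $\chi=p^{-1/2}\sum_je_j$ in $\cH$. Both have purity $1$, while $K_\alpha(\phi,\chi)=p^{1-\alpha}>1$. For $1<\alpha<2$, use Lemma~\ref{lem:pair}.

Let $\alpha>2$. By Lemma~\ref{lem:majorant}, some $g$ violates~\eqref{eq:majorant}, and we may scale it so that $\sum_x|g(x)|=1$. Put $f_1=|g|^{1/2}$. Put $f_2=g/|g|^{1/2}$ on the support of $g$, and $f_2=0$ elsewhere. These are states, with $\overline{f_1}f_2=g$ and $|f_1|^2=|f_2|^2=|g|$. Three applications of Lemma~\ref{lem:limit} give
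\[
  \lim_{\ell\to\infty}\frac{K_\alpha(\iota_\ell f_1,\iota_\ell f_2)^2}{P_\alpha(\iota_\ell f_1)P_\alpha(\iota_\ell f_2)}
  =\left(\frac{\E_u|\widehat g(u)|^{2\alpha}}{\E_u\bigl|\widehat{|g|}(u)\bigr|^{2\alpha}}\right)^2>1.
\]
Take $\phi=\iota_\ell f_1$ and $\chi=\iota_\ell f_2$ with $\ell$ large.
\end{proof}

\section{Failure of monotonicity}

It remains to pass from a pair of states to a deterministic protocol. The Weyl pairing appears as the interference term between two branches of a measurement. Tensor powers make this term dominant, and exchanging the tensor factors makes the two branches Clifford equivalent.

\subsection{The swap protocol}
Let $\phi,\chi\in\cH^{\otimes n_0}$ be states and let $m\geq1$. Define
\begin{equation}\label{eq:swap-states}
\begin{gathered}
  \Phi_m=\phi^{\otimes m}\otimes\chi^{\otimes m},
  \qquad
  \Phi_m'=\chi^{\otimes m}\otimes\phi^{\otimes m},\\
  \Psi_m=\tfrac1{\sqrt2}\bigl(e_0\otimes\Phi_m+e_1\otimes\Phi_m'\bigr).
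\end{gathered}
\end{equation}
Measure and discard the first qudit of $\Psi_m$. If the outcome is $1$, exchange the two halves of the remaining register. The result is $\Phi_m$ in either case, so
\begin{equation}\label{eq:conversion}
  \Psi_m\to\Phi_m.
\end{equation}

For $\beta>0$, write
\[
  \kappa_\beta=\frac{K_\beta(\phi,\chi)^2}{P_\beta(\phi)P_\beta(\chi)}.
\]
This is a continuous function of $\beta$. By~\eqref{eq:mult} and symmetry,
\begin{equation}\label{eq:powers}
  P_\beta(\Phi_m')=P_\beta(\Phi_m),
  \qquad
  K_\beta(\Phi_m',\Phi_m)=\kappa_\beta^m\,P_\beta(\Phi_m).
\end{equation}

\begin{lemma}\label{lem:swap}
For every $\beta>0$,
\[
  P_\beta(\Psi_m)\geq\frac{\max(1,\kappa_\beta)^m}{4^\beta p}\,P_\beta(\Phi_m).
\]
Consequently, for every $\beta>1$,
\begin{equation}\label{eq:gain}
  M_\beta(\Phi_m)-M_\beta(\Psi_m)\geq\frac{m\log\max(1,\kappa_\beta)-\log(4^\beta p)}{\beta-1}.
\end{equation}
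\end{lemma}

\begin{proof}
Apply~\eqref{eq:block} to $\psi=\Psi_m$. Each number $\langle\psi_j,W_a\psi_{j-v}\rangle$ is a Fourier coefficient of the function $u\mapsto B_{u,v}(a)$, so its modulus is at most $\max_u|B_{u,v}(a)|$. Hence, for every $j$,
\[
  \E_u|B_{u,v}(a)|^{2\beta}\geq\frac1p\,|\langle\psi_j,W_a\psi_{j-v}\rangle|^{2\beta}.
\]
For $j=v=0$ the inner product on the right is $\frac12\langle\Phi_m,W_a\Phi_m\rangle$. For $j=v=1$ it is $\frac12\langle\Phi_m',W_a\Phi_m\rangle$. Keeping one value of $v$ in~\eqref{eq:block-purity}, we obtain
\[
  P_\beta(\Psi_m)\geq\frac1{4^\beta p}\max\bigl(P_\beta(\Phi_m),K_\beta(\Phi_m',\Phi_m)\bigr).
\]
Now use~\eqref{eq:powers}, and take logarithms for the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:failure}}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Proposition~\ref{prop:cs-fails} provides $n_0$ and states $\phi,\chi\in\cH^{\otimes n_0}$ with $\kappa_\alpha>1$. Given $n\geq2n_0$, let $m=\lfloor n/(2n_0)\rfloor$. Form $\Psi$ and $\Phi$ by appending $n-2mn_0$ qudits in the state $e_0$ to $\Psi_m$ and $\Phi_m$. This does not change the entropies, and the swap protocol takes $\Psi$ to $\Phi$. By~\eqref{eq:gain}, for all large $n$,
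\[
  M_\alpha(\Phi)-M_\alpha(\Psi)\geq\frac{\log\kappa_\alpha}{4n_0(\alpha-1)}\,n.
  \qedhere
\]
\end{proof}

\begin{remark}
Since $M_\alpha(\Psi)\leq(n+1)\log p$, the entropy in Theorem~\ref{thm:failure} grows by a factor bounded away from $1$. For $\alpha>2$, the factor cannot be unbounded. Indeed, let $k=\lfloor\alpha\rfloor$ and suppose that $\psi\to\phi$. Then Theorem~\ref{thm:integer} and the inequality $P_\alpha(\psi)\leq P_k(\psi)$ give
\[
  M_\alpha(\phi)\leq M_k(\phi)\leq M_k(\psi)\leq\frac{\alpha-1}{k-1}\,M_\alpha(\psi).
\]
We have not determined the optimal factor, or the least number of qudits on which monotonicity fails.
\end{remark}

\subsection{Orders at most one}
For qubits the next result is due to Haug and Piroli~\cite{HP}. The swap protocol gives it for every prime.

\begin{proposition}\label{prop:small}
For $0\leq\alpha\leq1$, the entropy $M_\alpha$ is not a monotone.
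\end{proposition}

\begin{proof}
Use the states of Lemma~\ref{lem:pair} in~\eqref{eq:swap-states}. By~\eqref{eq:conversion}, it suffices to show that $M_\alpha(\Psi_m)<M_\alpha(\Phi_m)$ for large $m$. Abbreviate
\begin{align*}
  F(a)&=\langle\Phi_m,W_a\Phi_m\rangle, & F'(a)&=\langle\Phi_m',W_a\Phi_m'\rangle,\\
  G(a)&=\langle\Phi_m,W_a\Phi_m'\rangle, & G'(a)&=\langle\Phi_m',W_a\Phi_m\rangle.
\end{align*}
By Lemma~\ref{lem:pair}(i), $F'(a)=\pm F(a)$ for each $a$.

Suppose first that $\alpha<1$. We must then show that $P_\alpha(\Psi_m)<P_\alpha(\Phi_m)$. For $v\neq0$, the function $B_{u,v}$ vanishes unless $v=\pm1$, and $|B_{u,v}|\leq\max(|G|,|G'|)$. The terms with $v\neq0$ therefore contribute at most $4K_\alpha(\phi,\chi)^{2m}$ to~\eqref{eq:block-purity}. By Lemma~\ref{lem:pair}(ii), this is $o(P_\alpha(\Phi_m))$ as $m\to\infty$.

For $v=0$ we have $B_{u,0}=\frac12(F+\omega^uF')$, so $\E_u|B_{u,0}|^2=\frac12|F|^2$. If $0<\alpha<1$, then by concavity these terms contribute at most $2^{-\alpha}P_\alpha(\Phi_m)$, and we are done.

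If $\alpha=0$, let $\theta\in(-1,1)$ be the average of the signs in Lemma~\ref{lem:pair}(i) over the nonzero values. The ratio $F'/F$ is a product of $2m$ such signs, so it equals $-1$ on a proportion $\frac12(1-\theta^{2m})$ of the support of $F$. At those points $B_{0,0}$ vanishes. The terms with $v=0$ thus contribute at most
\[
  \Bigl(1-\frac{1-\theta^{2m}}{2p}\Bigr)P_0(\Phi_m),
\]
which again suffices.

Finally, let $\alpha=1$. Regard $\Xi_{\Psi_m,\Psi_m}$ as the distribution of a triple $(u,v,a)$. By Parseval's identity in $u$, the marginal distribution of $a$ is
\[
  \tfrac14\bigl(\Xi_{\Phi_m,\Phi_m}+\Xi_{\Phi_m',\Phi_m'}+\Xi_{\Phi_m,\Phi_m'}+\Xi_{\Phi_m',\Phi_m}\bigr).
\]
The first two distributions have entropy $2mH(\Xi_{\phi,\phi})$, and the last two have entropy $2mH(\Xi_{\phi,\chi})$. Mixing four distributions adds at most $\log4$ to their mean entropy, and the pair $(u,v)$ adds at most $2\log p$. As $\Psi_m$ has one qudit more than $\Phi_m$,
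\[
  M_1(\Psi_m)-M_1(\Phi_m)\leq\log(4p)-m\bigl(H(\Xi_{\phi,\phi})-H(\Xi_{\phi,\chi})\bigr).
\]
By Lemma~\ref{lem:pair}(iii), this is negative for large $m$.
\end{proof}

Together, Theorem~\ref{thm:integer}, Theorem~\ref{thm:failure}, and Proposition~\ref{prop:small} show that $M_\alpha$ is a monotone exactly when $\alpha$ is an integer and $\alpha\geq2$.

\section{Averages of entropies and norm properties}

One might try to restore monotonicity by adding to $M_\alpha$ a large multiple of a true monotone such as $M_2$. This cannot work. By~\eqref{eq:gain}, the swap protocol lowers each $M_\beta$ with $\beta>1$ by at most a constant independent of $m$.

\begin{corollary}
Let $\mu$ be a positive Borel measure on $(1,\infty)$ such that $\int\frac\beta{\beta-1}\,d\mu(\beta)$ is finite. Then
\[
  M_\mu(\psi):=\int M_\beta(\psi)\,d\mu(\beta)
\]
is a monotone if and only if $\mu$ is concentrated on the integers.
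\end{corollary}

\begin{proof}
The integral is finite because $\mu$ is finite and $0\leq M_\beta(\psi)\leq n\log p$. If $\mu$ is concentrated on the integers, apply Theorem~\ref{thm:integer}.

Otherwise the support of $\mu$ contains a non-integer $\alpha$. By Proposition~\ref{prop:cs-fails}, choose $\phi,\chi$ with $\kappa_\alpha>1$. Then $\kappa_\beta>1$ for all $\beta$ near $\alpha$. Integrating~\eqref{eq:gain} gives
\[
  M_\mu(\Phi_m)-M_\mu(\Psi_m)
  \geq m\int\frac{\log\max(1,\kappa_\beta)}{\beta-1}\,d\mu(\beta)
  -\log(4p)\int\frac{\beta}{\beta-1}\,d\mu(\beta).
\]
The first integral is positive and the second is finite. The right side is therefore positive for large $m$, although $\Psi_m\to\Phi_m$.
\end{proof}

We close with the analogue for stabilizer purities of the classification in~\cite{U}. The functional $\an{\cdot}$ is the Hilbert space norm for $\alpha=1$, and a multiple of the Gowers $U^3$ norm for $\alpha=2$.

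\begin{proposition}
Let $\alpha>0$. If $\alpha$ is an integer, then $\an{\cdot}$ is a norm on $\cH^{\otimes n}$ for every $n$. Otherwise there is no constant $C$ such that
\[
  \an{\phi+\chi}\leq C\bigl(\an{\phi}+\an{\chi}\bigr)
\]
for all $n$ and all $\phi,\chi\in\cH^{\otimes n}$.
\end{proposition}

\begin{proof}
Let $\alpha$ be an integer. Definiteness follows from the term $a=0$ of $P_\alpha$. Expand $\langle\phi+\chi,W_a(\phi+\chi)\rangle$ into four terms, and apply Minkowski's inequality in $\ell^{2\alpha}(A_n)$. By Lemma~\ref{lem:cs},
\[
  \an{\phi+\chi}^2\leq\an{\phi}^2+2K_\alpha(\phi,\chi)^{1/(2\alpha)}+\an{\chi}^2
  \leq\bigl(\an{\phi}+\an{\chi}\bigr)^2.
\]

If $\alpha$ is not an integer, choose states with $\kappa_\alpha>1$ by Proposition~\ref{prop:cs-fails}. The vector $\sqrt2\,\Psi_m$ is the sum of $e_0\otimes\Phi_m$ and $e_1\otimes\Phi_m'$, and $\an{\cdot}$ takes the value $\an{\Phi_m}$ on both of them. By Lemma~\ref{lem:swap}, the ratio $\an{\Psi_m}/\an{\Phi_m}$ tends to infinity.
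\end{proof}

For $\alpha>1$, four conditions are therefore equivalent: $\alpha$ is an integer, the Weyl pairing satisfies~\eqref{eq:cs} for all $n$, the functional $\an{\cdot}$ is a norm for all $n$, and $M_\alpha$ is a monotone.

\section*{Declaration of AI Assistance}

This paper, including its proofs, was written by an AI system.

\end{document}
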